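\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\def\ve{\varepsilon}
\def\R{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\begin{frontmatter}

\title{Traveling Waves and Sharp Interface Limit in a Phase-Field Model of Cell Motility: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This letter gives short, self-contained proofs of two theorems of Berlyand, Potomkin and Rybalko on a 1D phase-field model of a crawling cell. The first asserts the existence of traveling waves with nonzero velocity. We allow each edge of the cell its own Lagrange multiplier, solve the resulting problem by a contraction in the supremum norm, and make the two multipliers equal by the intermediate value theorem. The argument gives the rate of convergence of the velocity and replaces the nondegeneracy assumption by a change of sign. The second theorem justifies the limiting law of interface motion along stable velocities. We derive it from a heat kernel bound, one energy inequality and the principle of linearized stability.
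\end{abstract}

\end{frontmatter}

\section{Introduction}

A keratocyte placed on a flat substrate can crawl over long distances with nearly constant speed and shape \cite{Keren}. Ziebert, Swaminathan and Aranson \cite{ZSA} reproduced this behavior numerically with a phase-field model. Berlyand, Potomkin and Rybalko \cite{BPR16,BPR17} studied the following reduced form of that model:
\[
\partial_t\rho_\ve=\Delta\rho_\ve-\frac{W'(\rho_\ve)}{\ve^2}-P_\ve\cdot\nabla\rho_\ve+\lambda_\ve(t),
\qquad
\partial_tP_\ve=\ve\Delta P_\ve-\frac1\ve P_\ve-\beta\nabla\rho_\ve .
\]
Here $\rho_\ve$ is close to $1$ in the cell and to $0$ outside it, $P_\ve$ is the mean orientation of the actin filaments, and the multiplier $\lambda_\ve$ keeps the volume fixed. The constant $\beta\ge0$ measures the coupling, and $\ve$ is the width of the membrane. As in \cite{BPR17}, the potential satisfies
\begin{equation}\label{W}
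W\in C^3(\R),\qquad W(0)=W(1)=0,\qquad W>0\ \text{elsewhere},\qquad W''(0)>0,\quad W''(1)>0 .
\end{equation}

The two principal results of \cite{BPR16} concern one space dimension. They are the existence of traveling waves \cite[Theorem~2]{BPR16} and the sharp interface limit (SIL) \cite[Theorem~4]{BPR16}. The detailed proofs appear in \cite{BPR17}. There the waves are obtained by inverting the Allen--Cahn operator linearized at a two-front profile, modulo two nearly zero modes, and applying Schauder's theorem together with two solvability conditions. The SIL is obtained by reducing the system, through energy bounds, to an auxiliary singularly perturbed equation, whose stability is then analyzed. For small $\beta$ there is also a proof by higher order expansions \cite{BRP13}. We mention further the studies \cite{MBRZ,MZ} of the limiting curve evolution in 2D and the simulations in \cite{BM}.

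In this work we reprove both theorems. For traveling waves (Section~\ref{sec:tw}) the only linear tool is an explicit formula for a single front. No spectral theory, weighted norm or compactness argument is needed, and the reduced problem is one scalar equation. For the SIL (Section~\ref{sec:sil}) we observe that $P_\ve$ is bounded in $W^{1,\infty}$, on the scale of the interface, as long as $\rho_\ve$ is bounded. The coupling thus becomes a harmless drift, one $L^2$ inequality controls $\rho_\ve$, and no auxiliary equation is needed. The two sections are independent of each other, and neither uses a result of \cite{BPR16,BPR17}. The 2D problem is not considered here.

Several ingredients are borrowed. The representations \eqref{repr} and \eqref{ansatz}, the notion of a stable velocity and the use of the associated semigroup are due to \cite{BPR16,BPR17}. Formula \eqref{G} is the classical variation of constants. Patching local inverses with cutoff functions is a standard gluing device, see, e.g., \cite{dPKW,MS}. Locating a front by an orthogonality condition and using the spectral gap are familiar from \cite{CP,dMS}, and the last step of Section~\ref{sec:sil} is the usual proof of linearized stability \cite{Henry}.

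\section{The standing front and the function $\Phi_\beta$}\label{sec:front}

Integrals without limits are taken over $\R$, and $\|\cdot\|$ is the norm of $L^2(\R)$. The letters $C,c$ denote positive constants independent of $\ve$. We write $f\asymp g$ if $cg\le f\le Cg$.

Let $\theta$ be an increasing solution of $\theta''=W'(\theta)$ with $\theta(-\infty)=0$ and $\theta(+\infty)=1$. Put $m_-=\sqrt{W''(0)}$, $m_+=\sqrt{W''(1)}$ and $c_0=\int(\theta')^2$. From $\theta'=\sqrt{2W(\theta)}$ and \eqref{W} we have
\begin{equation}\label{theta}
\theta'\asymp\theta(1-\theta),\qquad |\theta''|\le C\theta',\qquad \theta'(z)\asymp e^{-m_\pm|z|}\ \text{ for }\pm z\ge0,\qquad \int\theta'=1 .
\end{equation}
For bounded $f$, the bounded solution of $P''+VP'-P=\beta f$ is $P=k_V*f$, where
\[
k_V(y)=-\frac{\beta}{\sqrt{V^2+4}}\exp\Bigl(-\frac{Vy+\sqrt{V^2+4}\,|y|}{2}\Bigr).
\]
Note that $k_V(-y)=k_{-V}(y)$, that $\|k_V\|_{L^1}=\beta$, and that $V\mapsto k_V$ is continuous into $L^1$. Set
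\begin{equation}\label{Phi}
\Psi_V=k_V*\theta',\qquad \Phi_\beta(V)=\int\Psi_V\,(\theta')^2 .
\end{equation}
The function $\Phi_\beta$ is smooth, bounded and proportional to $\beta$.

The next lemma inverts the Allen--Cahn operator linearized at $\theta$, at the price of subtracting a constant from the right hand side. Let $C_b$ be the space of bounded continuous functions on $\R$, and let $C_b^1$ consist of those whose derivative is also in $C_b$.

\begin{lemma}\label{lem:G}
There is a bounded linear map $G:C_b\to C_b^1$ such that $w=Gf$ is of class $C^2$ and
\[
w''-W''(\theta)w=f-\int f\theta' .
\]
\end{lemma}

\begin{proof}
Define
\begin{equation}\label{G}
w(z)=\theta'(z)\int_0^z\frac{I(s)}{\theta'(s)^2}\,ds,\qquad
I(s)=\int_{-\infty}^s\Bigl(f(\zeta)-\int f\theta'\Bigr)\theta'(\zeta)\,d\zeta .
\end{equation}
The equation follows by differentiation, since $\theta'''=W''(\theta)\theta'$. As $I(\pm\infty)=0$, we have $|I|\le2\|f\|_\infty\min(\theta,1-\theta)\le C\|f\|_\infty\theta'$. By \eqref{theta}, $\theta'(z)\int_0^z ds/\theta'(s)$ is bounded. Hence $w$ and $w'=(\theta''w+I)/\theta'$ are bounded by $C\|f\|_\infty$.
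\end{proof}

\section{Existence of traveling waves in 1D}\label{sec:tw}

A wave moving with velocity $V$ is a solution, with some constant $\lambda$, of
\begin{equation}\label{tw}
\partial_x^2\rho_\ve+V\partial_x\rho_\ve-\frac{W'(\rho_\ve)}{\ve^2}-P_\ve\partial_x\rho_\ve+\frac\lambda\ve=0,\qquad
\ve\partial_x^2P_\ve+V\partial_xP_\ve-\frac1\ve P_\ve-\beta\partial_x\rho_\ve=0,\qquad x\in\R .
\end{equation}
Fix $a>0$. Following \cite{BPR16}, we call solutions \emph{localized} if
\begin{equation}\label{repr}
\rho_\ve=\theta\Bigl(\frac{a+x}\ve\Bigr)\,\theta\Bigl(\frac{a-x}\ve\Bigr)+\ve\psi_\ve+\ve u_\ve,
\qquad u_\ve\in L^2(\R)\cap L^\infty(\R),\quad\|u_\ve\|_\infty\le C,
\end{equation}
where $\psi_\ve$ is the root of $W'(\ve\psi)=\ve\lambda$ with the least absolute value.

Formally, the edge $x=-a$ requires $\lambda=\Phi_\beta(V)-c_0V$, while the edge $x=a$ requires $\lambda=\Phi_\beta(-V)+c_0V$. The difference of these two values is
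\[
D(V)=2c_0V-\Phi_\beta(V)+\Phi_\beta(-V).
\]

\begin{theorem}\label{thm:tw}
Suppose that $V_0>0$, $D(V_0)=0$ and $\Phi_\beta'(V_0)+\Phi_\beta'(-V_0)\ne2c_0$. Then for all small $\ve>0$ system \eqref{tw} has a localized solution with velocity $V_\ve=V_0+O(\ve)$. In particular, $V_\ve\neq0$.

More generally, suppose that $V_1<V_2$ and $D(V_1)D(V_2)<0$. Then for all small $\ve>0$ there is a localized solution with $V_\ve\in(V_1,V_2)$ and $D(V_\ve)=O(\ve)$.
\end{theorem}

The first assertion contains \cite[Theorem~2]{BPR16}. It follows from the second, because $D'(V_0)\ne0$ allows us to choose $V_1<V_0<V_2$ so that $D$ changes sign and $|D(V)|\ge c|V-V_0|$ on $[V_1,V_2]$.

\begin{proof}
Put $y=x/\ve$ and $L=a/\ve$. We solve the second equation of \eqref{tw} by $P=k_V*\rho'$, and the first becomes
\begin{equation}\label{scalar}
\ve^{-1}\bigl(\rho''-W'(\rho)\bigr)+(V-k_V*\rho')\rho'+\lambda=0 .
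\end{equation}
All estimates below are uniform in $V\in[V_1,V_2]$. Let $\Theta(y)=\theta(L+y)\theta(L-y)$. For $\sigma=\pm1$, let $z_\sigma=L+\sigma y$ be the coordinate centered at the corresponding edge. By \eqref{theta},
\begin{equation}\label{close}
\Theta(y)=\theta(z_\sigma)+O(e^{-cL})\quad\text{with two derivatives, on the half-line }\sigma y\le L/2 .
\end{equation}
These two half-lines cover $\R$, so $\Theta''-W'(\Theta)=O(e^{-cL})$ everywhere.

\emph{Step 1: gluing.} Fix a smooth function $\chi$ with $\chi(s)+\chi(-s)=1$ and $\chi(s)=0$ for $s\ge1/2$. The functions $\chi_\sigma(y)=\chi(\sigma y/L)$ sum to $1$, and their first two derivatives are $O(\ve)$. For $f\in C_b$, let $f_\sigma$ be $f$ written in the coordinate $z_\sigma$, that is, $f_\sigma(z_\sigma)=f(y)$. Define
\[
\lambda_\sigma(f)=\int f_\sigma\theta',\qquad w_\sigma(y)=(Gf_\sigma)(z_\sigma),\qquad Rf=\chi_+w_++\chi_-w_- .
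\]
By Lemma~\ref{lem:G}, the map $R:C_b\to C_b^1$ is bounded uniformly in $\ve$, and
\begin{equation}\label{param}
(Rf)''-W''(\Theta)Rf=f-\sum_\sigma\chi_\sigma\lambda_\sigma(f)+Ef,
\end{equation}
where
\[
Ef=\sum_\sigma\Bigl(\chi_\sigma''w_\sigma+2\chi_\sigma'w_\sigma'+\chi_\sigma\bigl[W''(\theta(z_\sigma))-W''(\Theta)\bigr]w_\sigma\Bigr).
\]
By \eqref{close}, the linear operator $E$ satisfies $\|Ef\|_\infty\le C\ve\|f\|_\infty$.

\emph{Step 2: a solution with two multipliers.} For $f\in C_b$, put $\rho=\Theta+\ve Rf$ and
\[
T_Vf=(k_V*\rho'-V)\rho'+\ve^{-1}\bigl[W'(\rho)-\ve W''(\Theta)Rf-\Theta''\bigr]-Ef .
\]
By \eqref{param}, the equation $f=T_Vf$ is equivalent to
\begin{equation}\label{two}
\ve^{-1}\bigl(\rho''-W'(\rho)\bigr)+(V-k_V*\rho')\rho'+\chi_+\lambda_+(f)+\chi_-\lambda_-(f)=0 .
\end{equation}
We have $T_V0=g_V+O(\ve)$, where $g_V=(k_V*\Theta'-V)\Theta'$ is bounded independently of $\ve$, say $\|g_V\|_\infty\le M$.

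On the ball $\|f\|_\infty\le M+1$, each of the three terms of $T_V$ has Lipschitz constant $O(\ve)$. For the first term this holds because $\rho'=\Theta'+\ve(Rf)'$. For the second it holds because its derivative with respect to $Rf$ is $W''(\rho)-W''(\Theta)=O(\ve)$. For the third it was shown in Step~1. So for small $\ve$ the map $T_V$ is a contraction of this ball. Its fixed point $f_V$ depends continuously on $V$, since $T_Vf$ does, and
\begin{equation}\label{fV}
\|f_V-g_V\|_\infty\le C\ve .
\end{equation}

\emph{Step 3: choice of the velocity.} In the coordinate $z=z_\sigma$ we have $\Theta_\sigma(z)=\theta(z)\theta(2L-z)$, and $k_V(-y)=k_{-V}(y)$ gives
\[
(g_V)_\sigma=(k_{\sigma V}*\Theta_\sigma'-\sigma V)\,\Theta_\sigma' .
\]
The difference $\Theta_\sigma'-\theta'$ is bounded, and it is $O(e^{-cL})$ for $z\le3L/2$. Since $k_{\sigma V}$ and $\theta'$ decay exponentially, replacing $\Theta_\sigma'$ by $\theta'$ changes $\lambda_\sigma(g_V)$ by $O(e^{-cL})$. With \eqref{Phi} and \eqref{fV} this yields
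\[
\lambda_\sigma(f_V)=\Phi_\beta(\sigma V)-\sigma c_0V+O(\ve),\qquad
\lambda_-(f_V)-\lambda_+(f_V)=D(V)+O(\ve).
\]
For small $\ve$ the continuous function $\lambda_-(f_V)-\lambda_+(f_V)$ therefore has opposite signs at $V_1$ and $V_2$. Let $V=V_\ve$ be one of its zeros, and let $\lambda$ be the common value of the two multipliers. Then $D(V_\ve)=O(\ve)$ and $\lambda=O(1)$. Since $\chi_++\chi_-=1$, equation \eqref{two} is now \eqref{scalar}.

\emph{Step 4: localization.} As $W''(0)>0$, the constant $\psi_\ve$ is well defined and $O(1)$. Thus \eqref{repr} holds with the uniformly bounded function $u_\ve=Rf_V-\psi_\ve$, and it remains to show that $u_\ve\in L^2$. The bounded function $v=\rho-\ve\psi_\ve$ solves
\[
v''+\ve(V-P)v'-qv=0,\qquad q=\int_0^1W''(\ve\psi_\ve+sv)\,ds .
\]
For $|y|\ge2L$ we have $v=O(\ve)$, so $q\ge m_-^2/2$. There $e^{\pm\mu y}$ with $\mu=m_-/2$ are supersolutions when $\ve$ is small. The maximum principle gives $|v|\le\|v\|_\infty e^{-\mu(|y|-2L)}+\eta e^{\mu|y|}$ on $|y|\ge2L$, for every $\eta>0$. Letting $\eta\to0$, we see that $v$ decays exponentially. So do $u_\ve=(v-\Theta)/\ve$ and $P=k_V'*v$.
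\end{proof}

\begin{remark}
Suppose that $\Phi_1(V_1)>\Phi_1(-V_1)$ for some $V_1>0$. Then $D(V_1)<0$ for every $\beta>2c_0V_1/(\Phi_1(V_1)-\Phi_1(-V_1))$, while $D(+\infty)=+\infty$. Hence for every such $\beta$ and all small $\ve$ there is a wave with velocity greater than $V_1$, and no nondegeneracy has to be checked. The proof also gives the standing wave of \cite[Proposition~1]{BPR16}: the map $T_0$ preserves even functions, so $f_0$ is even and $\lambda_+(f_0)=\lambda_-(f_0)$.
\end{remark}

\section{Sharp interface limit for the 1D model problem}\label{sec:sil}

We now consider a single interface driven by a continuous force $F:[0,\infty)\to\R$:
\begin{equation}\label{model}
\partial_t\rho_\ve=\partial_x^2\rho_\ve-\frac{W'(\rho_\ve)}{\ve^2}-P_\ve\partial_x\rho_\ve+\frac{F(t)}\ve,\qquad
\partial_tP_\ve=\ve\partial_x^2P_\ve-\frac1\ve P_\ve-\beta\partial_x\rho_\ve,\qquad x\in\R .
\end{equation}
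The initial data are $\rho_\ve(x,0)=\theta(x/\ve)+\ve v_\ve(x/\ve)$ and $P_\ve(x,0)=p_\ve(x/\ve)$, where
\begin{equation}\label{data}
\|v_\ve\|+\ve\|v_\ve\|_\infty+\|p_\ve\|+\|p_\ve\|_\infty+\|p_\ve'\|_\infty\le C_0 .
\end{equation}
Duhamel's formula and a contraction in the norm $\sup_t(\|\rho_\ve\|_\infty+\sqrt t\,\|\partial_x\rho_\ve\|_\infty+\|P_\ve\|_\infty)$ give a unique local bounded solution. It continues as long as $\rho_\ve$ and $P_\ve$ stay bounded. As in \cite{BPR16}, the position $x_\ve(t)$ of the interface is defined by
\begin{equation}\label{ansatz}
\rho_\ve(x,t)=\theta(y)+\ve\psi(y,t)+\ve u(y,t),\qquad y=\frac{x-x_\ve(t)}\ve,\qquad\int u\,\theta'\,dy=0,
\end{equation}
where $\psi=(1-\theta)\psi^-+\theta\psi^+$, and the functions $\psi^\pm(t)$ solve
\begin{equation}\label{psi}
\ve^2\dot\psi^-=F-\ve^{-1}W'(\ve\psi^-),\qquad \ve^2\dot\psi^+=F-\ve^{-1}W'(1+\ve\psi^+),\qquad\psi^\pm(0)=0 .
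\end{equation}

The expected law for $V_\ve=\dot x_\ve$ is $c_0V=\Phi_\beta(V)-F$, which may have several solutions. To select one, consider the equation $\partial_sU=U''+c_0^{-1}\bigl(\int(\theta')^2U-F\bigr)U'-U-\beta\theta'$ with constant $F$. Its linearization at a steady state $\Psi_V$ is
\begin{equation}\label{AV}
\mathcal A_VU=U''+VU'-U+\frac1{c_0}\Psi_V'\int(\theta')^2U,
\end{equation}
regarded as an operator in $L^2(\R)$ with domain $H^2(\R)$.\footnote{In the arXiv version of \cite{BPR16} the operator is introduced as this linearization, but its last term is printed with a minus sign. The sign in \eqref{AV} is the one the linearization produces. It gives $\mathcal A_V\partial_V\Psi_V=(\Phi_\beta'(V)/c_0-1)\Psi_V'$, in agreement with \cite[Proposition~2]{BPR16}.}

\begin{definition}
The set $\mathcal S$ of stable velocities consists of those $V\in\R$ for which the spectrum of $\mathcal A_V$ lies in $\{\operatorname{Re}z<0\}$.
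\end{definition}

\begin{theorem}\label{thm:sil}
Assume \eqref{data} and fix $T>0$.

\emph{(i)} For small $\ve$ the solution of \eqref{model} exists on $[0,T]$, and \eqref{ansatz} holds with a function $x_\ve\in C[0,T]\cap C^1(0,T]$ and with $\|u(\cdot,t)\|\le C$.

\emph{(ii)} For each $V_0\in\mathcal S$ there is $\delta>0$, independent of $\ve$, $F$ and $T$, with the following property. Let $V:[0,T]\to\mathcal S$ be a continuous solution of $c_0V(t)=\Phi_\beta(V(t))-F(t)$ with $V(0)=V_0$, and let $\|p_\ve-\Psi_{V_0}\|\le\delta$. Then
\[
|V_\ve(t)-V(t)|\le Ce^{-ct/\ve}+o(1)\qquad\text{as }\ve\to0,\ \text{uniformly in }t\in(0,T].
\]
\end{theorem}

Part (ii) is \cite[Theorem~4]{BPR16}, and part (i) is the portion of \cite[Theorem~3]{BPR16} that defines $V_\ve$. The exponential term accounts for an initial layer, which is present because $p_\ve$ need not tend to $\Psi_{V_0}$.

We begin with two lemmas. In the first, $\partial_y=\ve\partial_x$, so the choice of frame is irrelevant.

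\begin{lemma}\label{lem:heat}
If $|\rho_\ve|\le M_0$ on a time interval $[0,t_*)\subset[0,T]$, then on this interval, for small $\ve$,
\[
\|P_\ve\|_\infty+\|\partial_yP_\ve\|_\infty\le C,\qquad
\|\partial_y\rho_\ve\|_\infty\le C\Bigl(1+\frac{\ve}{\sqrt t}\Bigr),\qquad
\|\rho_\ve(t)\|_\infty\le\|\rho_\ve(0)\|_\infty+\frac{Ct}{\ve^2},
\]
where $C$ does not depend on $t_*$.
\end{lemma}

\begin{proof}
Take $y=x/\ve$, and recall that $\|\partial_ye^{s\partial_y^2}g\|_\infty\le s^{-1/2}\|g\|_\infty$. In the time $s=t/\ve$,
\begin{equation}\label{duh}
P_\ve(s)=e^{-s}e^{s\partial_y^2}p_\ve-\beta\int_0^se^{-(s-s')}\partial_ye^{(s-s')\partial_y^2}\rho_\ve(s')\,ds',
\end{equation}
so $P_\ve$ is bounded. In the time $\tau=t/\ve^2$ we have $\partial_\tau\rho_\ve=\partial_y^2\rho_\ve-\ve P_\ve\partial_y\rho_\ve+O(1)$, and the maximum principle gives the third estimate. For any $\tau_1\ge0$, Duhamel's formula shows that $N=\sup_{0<\tau-\tau_1\le1}\sqrt{\tau-\tau_1}\,\|\partial_y\rho_\ve(\tau)\|_\infty$ satisfies $N\le C+C\ve N$. This gives the second estimate, and in particular $\|\partial_y\rho_\ve\|_\infty\le C(1+s^{-1/2})$. Differentiating \eqref{duh} in $y$, we obtain
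\[
\|\partial_yP_\ve(s)\|_\infty\le C_0+C\int_0^se^{-(s-s')}(s-s')^{-1/2}\bigl(1+(s')^{-1/2}\bigr)\,ds'\le C.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:semi}
For each compact set $J\subset\mathcal S$ there are $M\ge1$ and $\gamma>0$ such that, for $V\in J$ and $s>0$,
\[
\|e^{s\mathcal A_V}g\|\le Me^{-2\gamma s}\|g\|,\qquad
\|e^{s\mathcal A_V}g\|\le Ms^{-1/2}e^{-2\gamma s}\|g\|_{H^{-1}} .
\]
\end{lemma}

\begin{proof}
We use the following standard fact \cite[\S1.3]{Henry}. If $A$ is densely defined and $\|(z-A)^{-1}\|\le C/(1+|z|)$ in a sector $|\arg(z+\omega)|\le\varphi$ with $\varphi>\pi/2$, then $\|e^{sA}\|\le C'e^{-\omega s}$ and $\|Ae^{sA}\|\le C'(1+s^{-1})e^{-\omega s}$, where $C'$ depends only on $C$, $\omega$ and $\varphi$.

The adjoint $\mathcal A_V^*$ differs from $\partial_y^2$ by a bounded operator $H^1\to L^2$, so it is sectorial. For $V\in\mathcal S$ it therefore satisfies the resolvent bound with some $\omega>0$. The map $V\mapsto\mathcal A_V^*$ is continuous in the norm of operators $H^2\to L^2$, so a Neumann series makes this bound locally uniform in $V$, and hence uniform on $J$. Interpolation between $L^2$ and $H^2$ gives $\|e^{s\mathcal A_V^*}\|_{L^2\to H^1}\le C(1+s^{-1/2})e^{-\omega s}$. Now take adjoints and put $\gamma=\omega/3$.
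\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sil}]
While $|\psi^\pm|\le1+\max_{[0,T]}|F|/m_\pm^2$, equations \eqref{psi} read $\ve^2\dot\psi^\pm=F-m_\pm^2\psi^\pm+O(\ve)$, so that
\[
\psi^\pm(t)=\int_0^{t/\ve^2}e^{-m_\pm^2\tau}F(t-\ve^2\tau)\,d\tau+O(\ve).
\]
Hence this bound is never reached. By the uniform continuity of $F$,
\begin{equation}\label{psibd}
|\psi^\pm|\le C,\qquad\ve^2|\dot\psi^\pm|\le Ce^{-ct/\ve^2}+o(1)\qquad\text{on }[0,T].
\end{equation}

\emph{Step 1: the position of the interface.} The orthogonality condition in \eqref{ansatz} says that $\Gamma(x_\ve(t),t)=0$, where
\[
\Gamma(\xi,t)=\int\bigl[\rho_\ve(\xi+\ve y,t)-\theta(y)-\ve\psi(y,t)\bigr]\theta'(y)\,dy .
\]
If the remainder $u$ relative to some center $\xi$ satisfies $\|u\|\le K$, integration by parts gives
\[
\ve\,\partial_\xi\Gamma(\xi+\ve h,t)=c_0+O(|h|)+O_K(\ve).
\]
Here and below, only constants marked with $K$ may depend on $K$, and $\ve$ is small in terms of $K$.

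Since $\Gamma(0,0)=O(\ve)$, there is a zero $x_\ve(0)=O(\ve^2)$; it equals $0$ if $\int v_\ve\theta'=0$. This shift leaves $\|u(0)\|\le C$, and it changes the distance from $p_\ve$ to $\Psi_{V_0}$ by $O(\ve)$. The implicit function theorem continues the zero as long as $\|u\|\le K$. Two centers with bounded remainders differ by $O(\ve^2)$, and $\Gamma$ is strictly increasing in that range, so there is no other choice of $x_\ve$.

Let $M_0=C_0+3$, and let $K>\|u(0)\|$ be a constant to be fixed in Step~3. Consider the maximal time interval in $[0,T]$ on which $|\rho_\ve|\le M_0$ and \eqref{ansatz} holds with $\|u\|\le K$. Lemma~\ref{lem:heat} applies on it. Writing $\rho,P$ for the solution in the moving coordinate $y$, we have
\begin{align}
\ve^2\rho_t&=\rho_{yy}-W'(\rho)+\ve(V_\ve-P)\rho_y+\ve F,\label{mrho}\\
\ve P_t&=P_{yy}+V_\ve P_y-P-\beta\rho_y .\label{mP}
\end{align}
For fixed $\ve$, the functions $u$ and $P$ belong to $C_tL^2\cap L_t^2H^1$. Indeed, in the fixed frame $\rho_\ve-\theta-\ve\psi$, and then $P_\ve$, solve linear parabolic equations with bounded coefficients and square integrable data and sources (compare \eqref{ueq} below).

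\emph{Step 2: the velocity.} Let $\mathcal L=-\partial_y^2+W''(\theta)$ and $w=\psi+u$. Multiply \eqref{mrho} by $\theta'/\ve$ and integrate. Since $\mathcal L\theta'=0$, the terms $\rho_{yy}-W'(\rho)$ contribute $O(\ve\int w^2\theta')=O_K(\ve)$. The drift contributes
\[
c_0V_\ve-\int P(\theta')^2-\ve\int w\,\bigl((V_\ve-P)\theta'\bigr)_y ,
\]
and $P$, $P_y$ are bounded by Lemma~\ref{lem:heat}. As $\int u_t\theta'=0$, we find
\[
\bigl(c_0+O_K(\ve)\bigr)V_\ve=\int P(\theta')^2-F+\ve^2\int\psi_t\theta'+O_K(\ve).
\]
By \eqref{psibd}, it follows that
\begin{equation}\label{vel}
|V_\ve|\le C,\qquad c_0V_\ve=\int P(\theta')^2-F(t)+O(e^{-ct/\ve^2})+o(1).
\end{equation}

\emph{Step 3: the energy inequality.} For $0\le\zeta\le1$ put
\[
h(\zeta)=\ve^{-1}\bigl[W'\bigl(\zeta+\ve(1-\zeta)\psi^-+\ve\zeta\psi^+\bigr)-W'(\zeta)\bigr].
\]
Then $|h'|\le C$, because $W\in C^3$. By \eqref{psi} and \eqref{theta},
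\[
F-\ve^2\psi_t-h(\theta)=(1-\theta)\bigl(h(0)-h(\theta)\bigr)+\theta\bigl(h(1)-h(\theta)\bigr)=O(\theta').
\]
Also $\ve^{-1}[W'(\rho)-W'(\theta)]=h(\theta)+W''(\theta)u+\ve\,O(|u|+u^2)$, and $\psi_y,\psi_{yy}=O(\theta')$. Since $V_\ve$ and $P$ are bounded, \eqref{mrho} becomes
\begin{equation}\label{ueq}
\ve^2u_t+\mathcal Lu=O(\theta')+\ve\,O\bigl(|u_y|+|u|+u^2\bigr).
\end{equation}
The positive function $\theta'$ is the ground state of $\mathcal L$, and the essential spectrum of $\mathcal L$ starts at $\min m_\pm^2>0$. Thus $0$ is a simple isolated eigenvalue, and $\langle\mathcal Lu,u\rangle\ge\kappa\|u\|_{H^1}^2$ for $u\perp\theta'$, with some $\kappa>0$. Multiply \eqref{ueq} by $u$ and use $\int|u|^3\le\|u\|_\infty\|u\|^2\le K\|u\|_{H^1}^2$ to get
\[
\frac{\ve^2}2\frac d{dt}\|u\|^2+\kappa\|u\|_{H^1}^2\le C\|u\|+C\ve(1+K)\|u\|_{H^1}^2 .
\]
For small $\ve$ the last term is absorbed, and $\|u\|\le\max(\|u(0)\|,2C/\kappa)$. This bound does not depend on $K$, so we can fix $K$ such that $\|u\|\le K-1$.

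The bound on $\rho$ improves as well. By Lemma~\ref{lem:heat}, there is $\tau_0>0$ independent of $\ve$ such that $|\rho|\le M_0-1$ for $t\le\tau_0\ve^2$. For later times $\ve u$ is Lipschitz in $y$ with constant $C$, and $\|\ve u\|\le K\ve$. Therefore $\|\ve u\|_\infty=O(\ve^{2/3})$, and $|\rho|\le1+o(1)\le M_0-1$. Both bounds are thus strict and $\dot x_\ve$ is bounded, so the maximal interval is all of $[0,T]$. This proves (i).

\emph{Step 4: relaxation on a short time interval.} Let $J\subset\mathcal S$ be compact, with $M,\gamma$ as in Lemma~\ref{lem:semi}. Fix $t_0\in[0,T)$ such that $V_*=V(t_0)\in J$. For $t=t_0+\ve s\le T$ with $0\le s\le\ve^{-1/2}$, put
\[
U=P-\Psi_{V_*},\qquad n(s)=\|U\| .
\]
We have $c_0V_*=\int\Psi_{V_*}(\theta')^2-F(t_0)$ and $F(t)-F(t_0)=o(1)$. Hence \eqref{vel} gives
\[
V_\ve-V_*=\frac1{c_0}\int(\theta')^2U+r,\qquad|r|\le Ce^{-cs/\ve}+o(1),
\]
and \eqref{mP} takes the form
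\[
U_s=\mathcal A_{V_*}U+\partial_y\bigl[(V_\ve-V_*)U+r\Psi_{V_*}-\ve\beta u\bigr]-\ve\beta\psi_y .
\]
While $n\le1$, the forcing has $H^{-1}$ norm at most $C_1n^2+C(|r|+\ve)$, where $C_1=\|(\theta')^2\|/c_0$. Note that $\int_0^s(s-s')^{-1/2}e^{-cs'/\ve}ds'\le C\sqrt\ve$. So Duhamel's formula and Lemma~\ref{lem:semi} yield
\begin{equation}\label{volt}
n(s)\le Me^{-2\gamma s}n(0)+\eta+MC_1\int_0^s\frac{e^{-2\gamma(s-s')}}{\sqrt{s-s'}}\,n(s')^2\,ds',
\end{equation}
where $0<\eta=o(1)$ does not depend on $t_0$.

Put $B(s)=Me^{-\gamma s}n(0)+\eta$. If $n\le2B\le1$ on $[0,s]$, then $n(s')^2\le4B(0)e^{\gamma(s-s')}B(s)$, and the last term in \eqref{volt} is at most $4MC_1\sqrt{\pi/\gamma}\,B(0)B(s)$. There is $\delta_J>0$, depending only on $M$, $\gamma$ and $C_1$, such that for $n(0)\le\delta_J$ and small $\ve$ this is at most $B(s)/2$ and $B(0)\le1/2$. Then \eqref{volt} improves $n\le2B$ to $n\le\frac32B$. By continuity,
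\begin{equation}\label{relax}
n(0)\le\delta_J\quad\Longrightarrow\quad n(s)\le2Me^{-\gamma s}n(0)+2\eta\quad\text{on the whole interval}.
\end{equation}

\emph{Step 5: conclusion.} Let $\delta=\frac12\delta_{\{V_0\}}$ and $t_k=k\sqrt\ve$. Apply \eqref{relax} on $[0,t_1]$ with $J=\{V_0\}$. The map $t\mapsto\Psi_{V(t)}$ is uniformly continuous into $L^2$, so $\|P(t_1)-\Psi_{V(t_1)}\|=o(1)$.

On the later intervals take $J=V([0,T])$. If $\|P(t_k)-\Psi_{V(t_k)}\|\le\delta_J$, then \eqref{relax} gives
\[
\|P(t_{k+1})-\Psi_{V(t_{k+1})}\|\le2Me^{-\gamma/\sqrt\ve}\delta_J+2\eta+\|\Psi_{V(t_{k+1})}-\Psi_{V(t_k)}\| .
\]
The right hand side is $o(1)$ uniformly in $k$, and in particular it is at most $\delta_J$. By induction the estimate holds for every $k\ge1$. Using \eqref{relax} inside each interval, we obtain
\[
\|P(t)-\Psi_{V(t)}\|\le Ce^{-ct/\ve}+o(1)\qquad\text{on }[0,T].
\]
Subtracting $c_0V(t)=\int\Psi_{V(t)}(\theta')^2-F(t)$ from \eqref{vel} now proves (ii).
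\end{proof}

\end{document}
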